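\documentclass{article}

\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\osc}{\mathrm{osc}\,}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Rabinowitz-Floer homology at all energies\\ and the Ma\~n\'e critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abbondandolo and Schwarz placed the Rabinowitz-Floer homology of a high energy level of a Tonelli Hamiltonian on $T^*M$ in an exact sequence with the homology and the cohomology of the free loop space of $M$. Merry extended this to all energies above $c_u$, the Ma\~n\'e critical value of the universal cover. Defining Rabinowitz-Floer homology by $V$-shaped Hamiltonians, we prove such a sequence at every energy and in every bounded action window, with no regularity, contact type or non-degeneracy assumption. In the general sequence, cohomology is taken with supports of bounded period. This changes the answer at the critical level. If $\pi_1(M)$ is finite, the cohomological half disappears there, and the Rabinowitz-Floer homology is that of the free loop space. For arbitrary $\pi_1(M)$ and contractible loops, the third term of the sequence is the full loop space cohomology exactly when the Peierls barrier of the universal cover is infinite. Examples show that this case occurs, and that a finite barrier does not suffice for the first conclusion.
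\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\numberline{}Introduction}

Let $M$ be a closed connected manifold of dimension $n\geq 2$, let $L$ be a smooth Tonelli Lagrangian on $TM$, and let $H$ be its Fenchel dual. We write
\[
W_\kappa:=\{H\leq\kappa\},\qquad \Sigma_\kappa:=H^{-1}(\kappa).
\]
We assume that $L$ grows at most quadratically, which puts no restriction on these sets (see Section \ref{setting}). All coefficients are in $\Z_2$. With $\T=\R/\Z$, the {\em free period action functional} is
\[
\bS_\kappa(q,T):=T\int_\T\bigl(L(q,q'/T)+\kappa\bigr)\,dt,\qquad (q,T)\in\sM:=W^{1,2}(\T,M)\times\,]0,+\infty[.
\]
A free homotopy class $\alpha$ determines components $\sM^\alpha$ of $\sM$ and $\Lambda^\alpha M$ of the free loop space. The trivial class is denoted by $0$ and the reverse of $\alpha$ by $-\alpha$. The {\em Ma\~n\'e critical value of the universal cover} $c_u$ is the least $\kappa$ such that $\bS_\kappa\geq0$ on $\sM^0$.

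Rabinowitz-Floer homology is due to K.\ Cieliebak and U.\ Frauenfelder \cite{cf09}, who computed it for unit cotangent bundles together with A.\ Oancea \cite{cfo10}. A.\ Abbondandolo and M.\ Schwarz \cite[Theorem 2]{as09} treated the Morse-Bott levels $\Sigma_\kappa$ with $\kappa$ above the strict critical value $c_0\geq c_u$. From the Morse theory of $\bS_\kappa$ they built a short exact sequence of complexes, whose homology sequence is
\begin{equation}\label{old}
\dots\to H_j(\Lambda^\alpha M)\to HRF^\alpha_j(\Sigma_\kappa)\to H^{1-j}(\Lambda^{-\alpha}M)\to H_{j-1}(\Lambda^\alpha M)\to\dots
\end{equation}
The last map is the multiplication by the Euler characteristic $\chi(M)$ if $j=1$ and $\alpha=0$, and is zero otherwise. W.\ Merry \cite{mer11} extended this to $\kappa>c_u$, allowing also twisted symplectic forms; see \cite{bf11} for another approach.

These results stop short of $c_u$. For $\kappa\leq c_u$ the functional $\bS_\kappa$ may violate the Palais-Smale condition. The level $\Sigma_\kappa$ may be singular, and it need not have the stability or virtual contact properties under which Cieliebak, Frauenfelder and G.\ P.\ Paternain \cite{cfp10} define a Rabinowitz-Floer complex. The paradigms of \cite{cfp10} predict vanishing homology below $c_u$, and assign no homology to the critical level itself.

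We therefore take as a definition the description of Rabinowitz-Floer homology by $V$-shaped Hamiltonians from \cite{cfo10}. The group $HRF^{[a,b[}_*(\Sigma_\kappa)$ is the direct limit of the Floer homologies, in the action window from $a$ to $b$, of the Hamiltonians which are negative on $\Sigma_\kappa$. The full group $HRF^\alpha_*(\Sigma_\kappa)$ is obtained by letting $a\to-\infty$ and then $b\to+\infty$. This makes sense for every $\kappa$, and it gives the usual groups in the setting of \cite{as09}.

\medskip

\noindent{\bf Our first result} is an exact sequence which holds at every energy. Its third term is the cohomology of an action window {\em with supports of bounded period}:
\begin{equation}\label{hc}
H^*_c(a<\bS_\kappa\leq b):=\varinjlim_{N\to\infty}H^*(X^b_N,X^a_N),\qquad X^b_N:=\{\bS_\kappa<b+1/N\}\cup\{T>N\}.
\end{equation}
We denote by $o\in\sM^0$ a constant loop with sufficiently small period.

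\begin{mainthm}\label{main1}
For every $\kappa\in\R$, every class $\alpha$ and every $a<b$ there is a long exact sequence, natural with respect to the window,
\begin{multline*}
\dots\to H_j(\{\bS_\kappa<b\},\{\bS_\kappa<a\})\xrightarrow{\ \Phi\ }HRF_j^{[a,b[}(\Sigma_\kappa)\xrightarrow{\ \Psi\ }H_c^{1-j}(-b<\bS_\kappa\leq-a)\\
\xrightarrow{\ \Delta\ }H_{j-1}(\{\bS_\kappa<b\},\{\bS_\kappa<a\})\to\dots
\end{multline*}
The cohomology is taken in the class $-\alpha$, and the other groups in the class $\alpha$. The map $\Delta$ vanishes unless $j=1$, $\alpha=0$ and $a\leq0<b$. In that case $\Delta\xi=\chi(M)\,\xi(o)\,[o]$.
\end{mainthm}

\medskip

\noindent{\bf Our second result} determines the full groups. Working in $\sM^\alpha$, set
\[
H_c^*(\bS_\kappa\leq b):=\varinjlim_{N\to\infty}H^*(X_N^b,\{T>N\}),\qquad \sH^*(\alpha):=\varprojlim_{b\to+\infty}H_c^*(\bS_\kappa\leq b).
\]
Restriction to the sublevels gives a map $r:\sH^*(\alpha)\to\varprojlim_bH^*(\{\bS_\kappa<b\})=H^*(\Lambda^\alpha M)$.

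The {\em Peierls barrier of the universal cover} is finite if and only if the period is unbounded on
\begin{equation}\label{based}
\{(q,T)\in\sM^0\mid q(0)=x_0,\ \bS_\kappa(q,T)<\beta\}
\end{equation}
for $\kappa=c_u$ and some $x_0\in M$, $\beta\in\R$ (see \cite{ps14}). Its relevance to the Palais-Smale condition was found in \cite{cipp00}. We also need a connected version of this property, for an arbitrary energy $\kappa$:
\begin{itemize}
\item[(E)] For some $x_0$ and $\beta$, the period is unbounded on a path component of the set (\ref{based}).
\end{itemize}

\begin{mainthm}\label{main2}
\begin{enumerate}
\item If $\kappa<c_u$, then $HRF_*^\alpha(\Sigma_\kappa)=0$ for every $\alpha$.
\item If $\kappa\geq c_u$, there is an exact sequence
\[
H_j(\Lambda^\alpha M)\xrightarrow{\ \Phi\ }HRF_j^\alpha(\Sigma_\kappa)\xrightarrow{\ \Psi\ }\sH^{1-j}(-\alpha).
\]
The map $\Phi$ is injective and $\Psi$ is surjective, with two exceptions when $\alpha=0$ and $\chi(M)$ is odd. For $j=1$, $\Psi$ vanishes. For $j=0$, $\Phi$ vanishes if and only if, for every $b>0$, the period is bounded on the component of $o$ in $\{\bS_\kappa<b\}$.
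\item For $\kappa\geq c_u$, the map $r$ is an isomorphism if and only if the period is bounded on each sublevel of $\bS_\kappa$ in $\sM^\alpha$. This is true for $\kappa>c_u$, where {\rm(b)} becomes {\rm(\ref{old})}. For $\kappa=c_u$ and $\alpha=0$, it is true if and only if the Peierls barrier is infinite.
\item If {\rm(E)} holds at $\kappa=c_u$, then for every $\alpha$ we have $\sH^*(\alpha)=0$, and
\[
\Phi:H_*(\Lambda^\alpha M)\to HRF^\alpha_*(\Sigma_{c_u})
\]
is an isomorphism. Condition {\rm(E)} holds at $c_u$ whenever $\pi_1(M)$ is finite, and whenever $c_u$ is a singular value of $H$.
\end{enumerate}
\end{mainthm}

In particular, for finite $\pi_1(M)$ the answer depends only on the sign of $\kappa-c_u$. It is zero below $c_u$, it is $H_*(\Lambda^\alpha M)$ at $c_u$, and it is given by (\ref{old}) above $c_u$. So the critical level, even when it is a smooth hypersurface, has the same invariant as the zero section, which is the critical level of the kinetic energy.

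One may hope that in (d) a finite Peierls barrier is enough, so that the critical level would obey a dichotomy. The last of the following examples shows that this is false.

\begin{mainthm}\label{main3}
Each of the following occurs for some Tonelli Lagrangian on a closed four-manifold with infinite fundamental group, with $c_u$ a regular value of $H$.
\begin{enumerate}
\item Condition {\rm(E)} holds at $c_u$.
\item The Peierls barrier is infinite.
\item The Peierls barrier is finite, but $\Phi:H_0(\Lambda^0M)\to HRF^0_0(\Sigma_{c_u})$ is zero.
\end{enumerate}
\end{mainthm}

Part (b) gives an example of the kind requested by Paternain and A.\ Sorrentino in \cite[Question II]{ps14}.

\medskip

\noindent{\bf Methods and scope.} The Floer theory uses two known tools: the filtered isomorphism of \cite{as06}, and U.\ Varolgunes' proof of the Mayer-Vietoris property \cite{var21}, which we repeat in the case we need. The computation for $W_\kappa$ in Section \ref{sub} follows the pattern of \cite{web06,gx20} for disk bundles, and of K.\ Irie \cite{iri22} for fiberwise convex sets in $T^*\R^n$. The new point is that $\Sigma_\kappa$ sees the cohomological half only through the energies $k\uparrow\kappa$. This is where the supports of bounded period come from.

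Unlike \cite{as09}, our statements are at the level of homology, since in this generality neither a Morse complex of $\bS_\kappa$ nor a Rabinowitz-Floer complex is available. We work with the standard symplectic form, so exact magnetic fields are included, but the non-exact ones of \cite{mer11} are not.

\numberwithin{equation}{section}

\section{The setting}\label{setting}

\paragraph{Normalizations.} Fix a Riemannian metric on $M$. Given $k$, we can modify $H$ outside $W_k$ so that it stays Tonelli, stays larger than $k$ there, and equals $\mu|p|^2+c$ outside a compact set. Indeed, let $W_k\subset\{|p|<R/2\}$. Choose $\mu>0$ and $c$ such that $\mu|p|^2+c$ is smaller than $H$ for $|p|\leq R/2$ and larger than $H$ for $|p|=R$. On $\{|p|\leq R\}$, use a convex smoothing of the maximum of the two functions. For $\kappa<k$ this affects neither $W_\kappa$ and $\Sigma_\kappa$ nor, by the Hamiltonian description of $c_u$ in \cite{cipp98}, the sign of $\kappa-c_u$.

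The growth assumption makes $\bS_\kappa$ continuous on $\sM$. We often regard $(q,T)$ as the $T$-periodic curve $t\mapsto q(t/T)$. Concatenation of curves, denoted by $*$, adds periods and actions. It is continuous in $\sM$, also when the period of a constant factor shrinks to zero.

\paragraph{Supports of bounded period.} The groups (\ref{hc}) can be computed from lower energies. Set
\[
\bS^\epsilon:=\bS_{\kappa-\epsilon}-\epsilon=\bS_\kappa-\epsilon(1+T).
\]

\begin{lem}\label{supp}
There is an isomorphism, natural in $a$ and $b$,
\[
H^*_c(a<\bS_\kappa\leq b)\cong\varinjlim_{\epsilon\downarrow0}H^*(\{\bS^\epsilon<b\},\{\bS^\epsilon<a\}).
\]
\end{lem}

\begin{proof}
Let $P_\epsilon$ be the pair on the right. Let $Q_{\epsilon,N}$ be obtained by adding $\{\bS^\epsilon<b,\ T>N\}$ to its second member, and $Q'_{\epsilon,N}$ by adding $\{T>N\}$ to both members. We have $P_\epsilon\subset Q_{\epsilon,N}$, and $Q_{\epsilon/2,N}\subset P_\epsilon$ when $\epsilon N\geq2(b-a)$. So these two families have the same limit in cohomology. All the sets are open, so $H^*(Q'_{\epsilon,N})\cong H^*(Q_{\epsilon,N})$ by excision. Finally, $Q'_{\epsilon,N}\subset(X^b_N,X^a_N)$ when $\epsilon(1+N)\leq1/N$, and $(X^b_{N'},X^a_{N'})\subset Q'_{\epsilon,N}$ when $N'\geq\max\{N,1/\epsilon\}$.
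\end{proof}

\paragraph{Floer homology.} We use the sign conventions of \cite{as09}. Thus $\lambda=p\,dq$, $\pi:T^*M\to M$ is the projection, and the action of a loop $x$ is
\[
\bA_F(x):=\int_\T x^*\lambda-\int_\T F(t,x(t))\,dt.
\]
We call $F\in C^\infty(\T\times T^*M)$ {\em admissible} if $F=\mu|p|^2+c$ outside a compact set, with $\mu\neq0$ of either sign. The one-periodic orbits of such an $F$ with action in a bounded interval form a compact set. The {\em spectrum} of $F$, that is the set of all their actions, is closed and has measure zero.

The almost complex structures are of contact type outside a compact set. Along a non-decreasing homotopy $F_s$ the coefficient $\mu_s$ does not decrease. Hence the function $\rho=|p|\circ u$ of a Floer trajectory $u$ obeys the maximum principle where it is large (see \cite[Section 2]{as09}).

So for $a<b$ outside the spectrum there are finite dimensional groups $HF_*^{]a,b[}(F)$, one for each class $\alpha$, defined after a small compactly supported perturbation of $F$. They are graded by the Conley-Zehnder index relative to the vertical distribution, as in \cite{aps08}. We use the following known properties.

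\begin{itemize}
\item[(F1)] For $F\leq F'$ there are functorial continuation maps $HF^{]a,b[}_*(F)\to HF^{]a,b[}_*(F')$. They commute with the maps which raise $a$ and $b$, and they vanish if $F'\geq F+b-a$.
\item[(F2)] For autonomous $F$, reversal of loops identifies $HF_j^{]a,b[}(-F)$ in the class $\alpha$ with the dual of $HF_{-j}^{]-b,-a[}(F)$ in the class $-\alpha$. Continuation maps correspond to their transposes.
\item[(F3)] Let $G$ be admissible and {\em convex}, meaning $d^2_pG>0$. Let $\bE_G(q):=\int_\T L_G(t,q,q')\,dt$ be the action of its Fenchel dual on $W^{1,2}(\T,M)$. There is an isomorphism
\[
\Theta_G:H_*(\{\bE_G<b\},\{\bE_G<a\})\to HF_*^{]a,b[}(G),
\]
compatible with free homotopy classes and with changes of window \cite{as06,aps08,as15}. For $G_0\leq G_1$, these isomorphisms turn the inclusion of sublevels into the continuation map.
\end{itemize}

We recall the argument for the last sentence. The map $\Theta_G$ counts Floer trajectories $u$ on $[0,+\infty[\times\T$ whose boundary loop $q=\pi\circ u(0,\cdot)$ lies on a relative cycle representing the given class. In \cite{as06} the cycle consists of unstable manifolds; by cobordism, any generic cycle of smooth loops can be used. Fix such a cycle for $\bE_{G_0}$ and a non-decreasing homotopy $G_s$ from $G_0$ to $G_1$. Counting trajectories for the translates $G_{s-R}$, $R\in\R$, shows that the two compositions differ by a boundary. The action estimates follow from
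\[
\bA_{G_s}(x)\leq\bA_{G_0}(x)\leq\bE_{G_0}(\pi\circ x).
\]
At boundary points with large $\rho$ we have $\partial_s\rho\geq\rho\,(2\mu_s\rho-|q'|)>0$, so the maximum principle gives the $L^\infty$ estimates here too.

\paragraph{The Rabinowitz-Floer homology of a level.} For a compact set $X\subset T^*M$, let
\[
SH_*^{[a,b[}(X):=\varinjlim_FHF_*^{]a,b[}(F),
\]
where $F$ ranges over the admissible Hamiltonians which are negative on $\T\times X$ and whose spectrum avoids $a$ and $b$. This is the symplectic homology of a compact set, in the line of \cite{fh94,ven18,var21}. In each class $\alpha$ we define
\[
HRF_*^{[a,b[}(\Sigma_\kappa):=SH_*^{[a,b[}(\Sigma_\kappa),\qquad HRF_*^\alpha(\Sigma_\kappa):=\varinjlim_{b\to+\infty}\ \varprojlim_{a\to-\infty}HRF_*^{[a,b[}(\Sigma_\kappa).
\]

If $W_\kappa$ is a Liouville domain for $\lambda$, these are the $V$-shaped groups of \cite{cfo10}, which are isomorphic to Rabinowitz-Floer homology by \cite[Theorem 1.5]{cfo10}. The Hamiltonians of that paper are linear at infinity. This makes no difference: by the maximum principle, an admissible Hamiltonian with $\mu>0$ can be made linear far out without changing its complex in a given bounded window. The domains of \cite[Theorem 2]{as09} take this form after a closed one-form is subtracted from $L$.

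\section{The symplectic homology of an energy sublevel}\label{sub}

Fix a smooth convex function $\psi$ on $\R$ which vanishes exactly on $]-\infty,0]$ and equals $t-1/2$ for $t\geq1$. Set
\[
f_N(s):=N\psi(s-\kappa)+\frac{s-\kappa-1}{N}.
\]
The Hamiltonians $f_N(H)$ are Tonelli and are negative on $W_\kappa$. As $N\to\infty$, they increase to $0$ on $W_\kappa$ and to $+\infty$ elsewhere. Define
\[
\sigma_\kappa(q,v):=\sup\{\langle p,v\rangle\mid(q,p)\in W_\kappa\},\qquad \ell_\kappa(q):=\int_\T\sigma_\kappa(q,q')\,dt\in[-\infty,+\infty[,
\]
with $\sup\emptyset=-\infty$. The functional $\ell_\kappa$ on $W^{1,2}(\T,M)$ depends only on the set $W_\kappa$.

\begin{lem}\label{length}
The functionals $\bE_{f_N(H)}$ decrease pointwise to $\ell_\kappa$. For every $b$, the projection $(q,T)\mapsto q$ is a homotopy equivalence from $\{\bS_\kappa<b\}$ to $\{\ell_\kappa<b\}$.
\end{lem}

\begin{proof}
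Let $L_N$ be the Fenchel dual of $f_N(H)$. The functions $p\mapsto\langle p,v\rangle-f_N(H(q,p))$ decrease with $N$ and have compact superlevels. Hence their maxima $L_N(q,v)$ decrease to $\sigma_\kappa(q,v)$. The first claim follows by monotone convergence.

For a smooth function $\tau:\T\to\,]0,+\infty[$, put
\[
\hat\bS(q,\tau):=\int_\T\tau\,\bigl(L(q,q'/\tau)+\kappa\bigr)\,dt.
\]
This functional is continuous, and it is convex in $\tau$. We claim that
\begin{equation}\label{inf}
\ell_\kappa(q)=\inf_\tau\hat\bS(q,\tau).
\end{equation}
The inequality $\ell_\kappa\leq\hat\bS$ is Fenchel's inequality. Conversely, let $p$ be the maximum point in the definition of $L_N(q,v)$, and set $s=H(q,p)$ and $\tau=f_N'(s)\in[1/N,N+1]$. Then $v=\tau\,d_pH(q,p)$. Since $f_N$ is convex and $f_N(\kappa)<0$,
\[
L_N(q,v)=\langle p,v\rangle-f_N(s)\geq\langle p,v\rangle+\tau(\kappa-s)=\tau\bigl(L(q,v/\tau)+\kappa\bigr).
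\]
So $\bE_{f_N(H)}(q)\geq\hat\bS(q,\tau)$ for a measurable function $\tau$ with values in $[1/N,N+1]$. Mollifying $\tau$ and using dominated convergence, we obtain (\ref{inf}).

By (\ref{inf}), the open set $\{\hat\bS<b\}$ projects onto $\{\ell_\kappa<b\}$, with convex fibers. A partition of unity gives a section, so this projection is a homotopy equivalence.

Next, $\hat\bS$ is invariant under the reparametrizations
\[
(q,\tau)\mapsto\bigl(q\circ\varphi^{-1},(\tau/\varphi')\circ\varphi^{-1}\bigr).
\]
Take $\varphi_s(t)=(1-s)t+s\int_0^t\tau\big/\int_0^1\tau$ for $s\in[0,1]$. This is a deformation retraction of $\{\hat\bS<b\}$ onto the subset where $\tau$ is constant, which is $\{\bS_\kappa<b\}$.
\end{proof}

\begin{prop}\label{sh}
For every $\kappa$ and every $a<b$ there is an isomorphism
\[
SH_*^{[a,b[}(W_\kappa)\cong H_*(\{\bS_\kappa<b\},\{\bS_\kappa<a\}),
\]
which preserves free homotopy classes and is natural in $a$, $b$ and $\kappa$.
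\end{prop}

\begin{proof}
Let $H'$ be an admissible modification of $H$ outside $W_{\kappa+1}$. The Hamiltonians $f_N(H')$ are admissible and convex. By Dini's theorem they are cofinal among the admissible Hamiltonians which are negative on $W_\kappa$. Subtracting small constants which decrease to zero, we may keep $a$ and $b$ out of their spectra.

So the limit can be taken over the convex $G$ which are negative on $W_\kappa$. By Lemma \ref{length} for $H'$, the open sets $\{\bE_G<b\}$ have directed union $\{\ell_\kappa<b\}$, and the same holds for $a$. Now (F3) gives
\begin{equation}\label{ell}
SH_*^{[a,b[}(W_\kappa)\cong H_*(\{\ell_\kappa<b\},\{\ell_\kappa<a\}),
\end{equation}
naturally in all the parameters. We conclude by Lemma \ref{length} for $H$.
\end{proof}

\section{The exact sequence and the proof of Theorem \ref{main1}}

In this section the window $]a,b[$ is fixed and is often omitted from the notation.

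\paragraph{A Mayer-Vietoris sequence.} The next lemma is a simple instance of the argument of \cite{var21}, which is written there for closed symplectic manifolds.

\begin{lem}\label{mv}
Let $H$ be admissible, $k<k'$ and $c\in\R$. Let $P_0\leq P_1$ be admissible Hamiltonians which vanish on $W_{k'}$, and let $B\geq0$ be a smooth function which vanishes outside $W_k$. Set
\[
F_{il}:=P_i+lB+c,\qquad i,l\in\{0,1\},
\]
and assume that the four spectra avoid $a$ and $b$. Then there is a long exact sequence
\[
\dots\to HF_j(F_{00})\to HF_j(F_{10})\oplus HF_j(F_{01})\to HF_j(F_{11})\to HF_{j-1}(F_{00})\to\dots
\]
in which the maps preserving the degree are continuation maps. It is natural with respect to the window, and with respect to continuation into any other quadruple of this form with $F'_{il}\geq F_{il}$.
\end{lem}

\begin{proof}
Choose an interval $[k_1,k_2]\subset\,]k,k'[$ of regular values of $H$, and set
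\[
I:=\{H<k_1\},\qquad Z:=\{k_1\leq H\leq k_2\},\qquad O:=\{H>k_2\}.
\]
Let $g,g_+,g_-$ be smooth bounded functions on $\R$ which are constant near $+\infty$. We require that $g(s)=s$ on $[k_1,k_2]$, and that $g_+\geq0$ and $g_-\geq0$ are positive exactly on $]k_2,+\infty[$ and $]-\infty,k_1[$, respectively. Add $\delta\,(g+ig_++lg_-)(H)$ to $F_{il}$, with $\delta>0$ small. On $Z$ all four Hamiltonians now equal $\delta H+c$. So $Z$ is invariant and, for small $\delta$, it contains no one-periodic orbit.

Next add small generic perturbations with compact support, one in $O$ depending only on $i$, and one in $I$ depending only on $l$. They make the orbits in the window non-degenerate. We now have
\[
F_{il}=F_{00}+iU_1+lU_2,
\]
where $U_1\geq0$ is positive exactly on $O$ and $U_2\geq0$ is positive exactly on $I$. Each orbit lies in $O$ or in $I$. The orbits in $O$ do not depend on $l$, and those in $I$ do not depend on $i$. By genericity, no other orbit in the window is shared by two of the four Hamiltonians.

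Let $C_{il}$ be the Floer complexes in the window. The homotopies $F_{00}+s_1U_1+s_2U_2$, along non-decreasing paths in the unit square, define four continuation maps and a chain homotopy between the two compositions. For generic $s$-dependent almost complex structures all trajectories are regular, except possibly the $s$-independent ones. These sit at shared orbits, near which the homotopy is constant, so they are regular too. Together, these maps form the differential of the total complex
\[
C_{00}\oplus C_{10}\oplus C_{01}\oplus C_{11}.
\]

Along a trajectory $u$ of a homotopy $F_s$, the action drops by
\[
\int_{\R\times\T}\bigl(|\partial_su|^2+\partial_sF_s(u)\bigr)\,ds\,dt\geq0.
\]
Equality holds only if $u$ is an $s$-independent orbit on which $\partial_sF_s$ vanishes. So the part of the total differential which preserves the action has two pieces. One is the identity from the generators of $C_{i0}$ in $O$ to those of $C_{i1}$. The other is the identity from the generators of $C_{0l}$ in $I$ to those of $C_{1l}$. This part is acyclic. The action filtration is finite, so the total complex is acyclic. Equivalently, the map
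\begin{equation}\label{cone}
\mathrm{Cone}(C_{00}\to C_{10}\oplus C_{01})\to C_{11}
\end{equation}
is a quasi-isomorphism, and this yields the exact sequence.

All the maps are filtered, which gives naturality in the window. Given a second quadruple, raise it by a small constant, so that the inequalities are strict and survive the perturbations. The space of non-decreasing homotopies is convex, so the data on the two squares extend to the cube which they bound. The resulting maps and homotopies form a chain map between the two cones. It respects the cone structures, and commutes with (\ref{cone}) up to homotopy (see the formalism of cubes in \cite{var21}). This proves naturality, and also independence of the choices.
\end{proof}

\paragraph{The double limit.} We now prove Theorem \ref{main1}. We may assume that $\kappa=0$. On the Floer side we replace $H$ by an admissible modification outside $W_1$. The sets $W_k$ with $k\leq0$ are unchanged, so Proposition \ref{sh} still applies with the original functionals $\bS_k$.

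Set $k_N:=-1/N$ and $B_N:=C_N\,\psi(k_N-H)$, where the positive numbers $C_N$ increase so fast that
\begin{equation}\label{fast}
B_{N+2}>B_N+N\quad\mbox{on }W_{k_{N+1}}.
\end{equation}
For positive integers $N,m$ and for $\epsilon>0$, consider the quadruple
\[
F_{00}:=-m\,\psi(H-k_{N+1})-\epsilon,\qquad F_{10}:=N\psi(H)-\epsilon,\qquad F_{i1}:=F_{i0}+B_N.
\]
We only use those $\epsilon$ for which all these spectra, for all $N$ and $m$, avoid $a$ and $b$. This excludes a set of measure zero. Lemma \ref{mv} applies with $k=k_N$ and $k'=k_{N+1}$.

The quadruples increase with $N$, and decrease with $m$ and with $\epsilon$. Take the inverse limit of their exact sequences for $m\to\infty$. The result is exact, because all the spaces are finite dimensional. Then take the direct limit for $N\to\infty$ and $\epsilon\downarrow0$. We obtain an exact sequence, natural in the window, and we identify its four terms.

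\smallskip

{\em The terms $F_{10}$ and $F_{11}$.} They do not depend on $m$. By Dini's theorem they are cofinal among the admissible Hamiltonians which are negative on $W_0$ and on $\Sigma_0$, respectively. Their limits are $SH^{[a,b[}_*(W_0)$, which is computed in Proposition \ref{sh}, and $HRF_*^{[a,b[}(\Sigma_0)$.

\smallskip

{\em The term $F_{01}$.} Its limit is zero. Indeed, let $N\geq b-a$ and fix $m'$. By (\ref{fast}), the inequality
\[
-m\,\psi(H-k_{N+1})+B_N+N\leq-m'\psi(H-k_{N+3})+B_{N+2}
\]
holds on a neighborhood of $W_{k_{N+1}}$ for all $m$. For large $m$ it holds outside this neighborhood as well. By (F1), the map from the inverse limit with index $N$ to the one with index $N+2$ vanishes.

\smallskip

{\em The term $F_{00}$.} Put $k=k_{N+1}$. By (F2), the inverse limit in degree $j$ is the dual of
\begin{equation}\label{dual}
\varinjlim_mHF_{-j}^{]-b,-a[}\bigl(m\,\psi(H-k)+\epsilon\bigr),
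\end{equation}
taken in the class $-\alpha$. Let $D(k,\epsilon)$ be the direct limit of $HF_{-j}^{]-b,-a[}(G)$ over the admissible $G$ with $G<\epsilon$ on $W_k$. Adding $\epsilon$ to a Hamiltonian lowers its actions by $\epsilon$, so Proposition \ref{sh} gives
\[
D(k,\epsilon)\cong H_{-j}(\{\bS_k<-a+\epsilon\},\{\bS_k<-b+\epsilon\}).
\]
The Hamiltonians in (\ref{dual}) are smaller than $2\epsilon$ on $W_k$, and they eventually dominate each $G$ with $G<\epsilon$ on $W_k$. Hence the map $D(k,\epsilon)\to D(k,2\epsilon)$ factors through (\ref{dual}), compatibly with all continuation maps. After dualizing, the two systems have the same direct limit for $k\uparrow0$ and $\epsilon\downarrow0$. By Lemma \ref{supp}, this limit is $H_c^{-j}(-b<\bS_0\leq-a)$.

\paragraph{The connecting homomorphism.} The map $\Delta$ is induced by continuation from $F_{00}$ to the Hamiltonians which are negative on $W_0$. Fix $N$ and $\epsilon$, and put $E:=\delta^2|p|^2$. For small $\delta>0$ we have $F_{00}\leq-E-\delta$ for every $m$, and $E-\delta<0$ on $W_0$. Therefore $\Delta$ factors through
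\begin{equation}\label{small}
HF_*(-E-\delta)\to HF_*(E-\delta).
\end{equation}
The non-constant orbits of these two Hamiltonians leave the window as $\delta\to0$. The constant ones form the zero section and have action $\delta$. So (\ref{small}) is zero unless $\alpha=0$ and $a\leq0<b$.

In the remaining case, (F2) and (F3) identify the two groups with $H^{-*}(M)$ and $H_*(M)$. By the construction of (\ref{ell}), the maps on either side of (\ref{small}) are induced by the inclusion of the constant loops. The map (\ref{small}) itself is the continuation between Hamiltonians of small negative and small positive slope, that is, $H_{*+n}(D^*M)\to H_{*+n}(D^*M,S^*M)$. It vanishes in non-zero degree, and it is the multiplication by $\chi(M)$ in degree zero \cite[Proposition 1.3 and Lemma 1.11]{cfo10}. This proves Theorem \ref{main1}. \qed

\section{Loops of large period and the proof of Theorem \ref{main2}}

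\paragraph{Three lemmas on the action.} The first lemma is well known (compare \cite{con06}).

\begin{lem}\label{below}
If $\kappa\geq c_u$, then $\bS_\kappa$ is bounded from below on each $\sM^\alpha$. If $\kappa>c_u$, the period is bounded on each of its sublevels in $\sM^\alpha$.
\end{lem}

\begin{proof}
Fix $w_0\in\sM^{-\alpha}$. Given $w\in\sM^\alpha$, there is a path $\sigma$ such that $w*\sigma*w_0*\sigma^{-1}$ is contractible. Then $w^m*\sigma*w_0^m*\sigma^{-1}$ is contractible for every $m\geq1$, so its action is non-negative. Letting $m\to\infty$ gives $\bS_\kappa(w)\geq-\bS_\kappa(w_0)$. The second claim follows from $\bS_\kappa=\bS_{c_u}+(\kappa-c_u)T$.
\end{proof}

The essential feature of the next lemma is that $D$ does not depend on $k$. Growing a loop at the base point of another one is a device which goes back to V.\ Bangert \cite{ban80}.

\begin{lem}\label{torsion}
Assume that {\rm(E)} holds at $\kappa$. Then there is $D>0$ such that, for all $k<\kappa$ and all $a<b$, the inclusion
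\[
(\{\bS_k<b\},\{\bS_k<a\})\hookrightarrow(\{\bS_k<b+D\},\{\bS_k<a+D\})
\]
induces zero in homology and in cohomology, in every class $\alpha$.
\end{lem}

\begin{proof}
The space of contractible loops based at $x_0$ is path connected. So, after increasing $\beta>0$, we may assume that the component in (E) contains the constant loop $(x_0,1)$. Thus for every $R$ there is a path $\Gamma:[0,1]\to\sM^0$ in the set (\ref{based}), going from $(x_0,1)$ to a loop of period larger than $R$.

Cover $M$ by the interiors of closed balls $B_1,\dots,B_\nu$. For $x\in B_i$, choose a path $\sigma_{i,x}$ from $x$ to $x_0$, parametrized on $[0,1]$ and depending smoothly on $x$. Choose continuous functions $\rho_i:M\to[0,3]$, supported in the interior of $B_i$, with $\max_i\rho_i\equiv3$. For $x\in B_i$ and $s\in[0,3]$, define a contractible loop $\Gamma_{i,x}(s)$ based at $x$:
\begin{itemize}
\item for $s\leq1$, it is the constant loop of period $3s$, which is empty for $s=0$;
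\item for $1\leq s\leq2$, it runs along $\sigma_{i,x}|_{[0,s-1]}$, rests, and runs back, each in unit time;
\item for $s\geq2$, it is $\sigma_{i,x}*\Gamma(s-2)*\sigma_{i,x}^{-1}$.
\end{itemize}
These loops satisfy $\bS_\kappa\leq\beta+C$, where $C>0$ does not depend on $R$. Set $D:=\nu(\beta+C)$. For $w=(q,T)$ and $x=q(0)$, define
\[
h_s(w):=w*\Gamma_{1,x}(s\rho_1(x))*\dots*\Gamma_{\nu,x}(s\rho_\nu(x)),\qquad s\in[0,1],
\]
where the factors with $\rho_i(x)=0$ are empty. This is a homotopy which starts at the identity and preserves each $\sM^\alpha$. Since $\bS_k=\bS_\kappa-(\kappa-k)T$, we have
\[
\bS_k(h_s(w))\leq\bS_k(w)+D,\qquad \bS_k(h_1(w))\leq\bS_k(w)+D-(\kappa-k)R.
\]
Choose $R$ with $(\kappa-k)R\geq b-a$. Then the inclusion is homotopic, as a map of pairs, to a map with values in $\{\bS_k<a+D\}$.
\end{proof}

\begin{lem}\label{crit}
Condition {\rm(E)} holds at $\kappa$ if there is a curve $\gamma:[0,+\infty[\to\tilde M$ in the universal cover, locally of class $W^{1,2}$, with relatively compact image and with
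\[
\sup_{t\geq0}\int_0^t\bigl(L(\gamma,\gamma')+\kappa\bigr)\,ds<+\infty.
\]
Such a curve exists if $\kappa<c_u$, if $\kappa=c_u$ and $\pi_1(M)$ is finite, and if $\kappa$ is a singular value of $H$.
\end{lem}

\begin{proof}
Cover the image of $\gamma$ by the interiors of finitely many closed, geodesically convex balls $B_i$. For $y\in B_i$, choose a path $\sigma_{i,y}$ from $y$ to $\gamma(0)$, parametrized on $[0,1]$ and depending continuously on $y$ in $W^{1,2}$. Each non-empty $B_i\cap B_l$ is contractible, and $\tilde M$ is simply connected. So over $B_i\cap B_l$ the two families of paths are homotopic with fixed end points. By compactness, the paths occurring in these finitely many homotopies have bounded action.

Consider the loops $\gamma|_{[0,t]}*\sigma_{i,\gamma(t)}$, where $\gamma(t)\in B_i$. Let $t$ increase from $1$, and use the homotopies to change the index $i$ when needed. Projecting to $M$, we get a path of based contractible loops with bounded action and unbounded period. This proves (E).

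If $\kappa<c_u$, let $\gamma$ be the periodic lift of a contractible loop with negative action. If $\kappa=c_u$ and $\tilde M$ is compact, Fathi's weak KAM theorem \cite{fat97}, applied to the lift of $L(q,-v)$, gives a Lipschitz function $u$ on $\tilde M$ and a curve $\gamma$ for which the above integral equals $u(\gamma(t))-u(\gamma(0))$. Finally, if $(q,p)\in\Sigma_\kappa$ is a critical point of $H$, then $L(q,0)+\kappa=0$, and $\gamma$ can be taken constant.
\end{proof}

\paragraph{Proof of Theorem \ref{main2}.} (a) Choose $\kappa'\in\,]\kappa,c_u[$. By Lemma \ref{crit}, (E) holds at $\kappa'$. By Lemmas \ref{torsion} and \ref{supp}, raising the window by $D$ kills the two terms adjacent to $HRF_j^{[a,b[}(\Sigma_\kappa)$ in Theorem \ref{main1}. By exactness, the map
\[
HRF^{[a,b[}_*(\Sigma_\kappa)\to HRF_*^{[a+2D,b+2D[}(\Sigma_\kappa)
\]
vanishes for all $a<b$. So each element of the inverse limit at level $b$ dies at level $b+2D$.

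\smallskip

(b) By Lemma \ref{below}, when $b$ and $-a$ are large the connecting map of Theorem \ref{main1} takes the form
\[
\Delta_j^{a,b}:H_c^{-j}(\bS_\kappa\leq-a)\to H_j(\{\bS_\kappa<b\}),
\]
and we have short exact sequences
\[
0\to\mathrm{coker}\,\Delta_j^{a,b}\to HRF_j^{[a,b[}(\Sigma_\kappa)\to\ker\Delta_{j-1}^{a,b}\to0.
\]
The image of $\Delta_j^{a,b}$ is either zero or $\Z_2[o]$, and it decreases as $a\to-\infty$. So the cokernels are eventually constant, and the sequence stays exact under the inverse limit in $a$. It also stays exact under the direct limit in $b$. The kernels do not depend on $b$, and $\varinjlim_bH_*(\{\bS_\kappa<b\})=H_*(\Lambda^\alpha M)$. This proves (b) except for the effect of $\Delta_0^{a,b}$ when $\alpha=0$ and $\chi(M)$ is odd, which we now examine.

For $j=1$, the image of $\Psi$ consists of the $\xi\in\sH^0(0)$ with $\xi(o)=0$. Such a $\xi$ is a compatible family of locally constant functions on the sublevels. It defines a locally constant function on the connected space $\sM^0$, and this function is zero. The representatives of $\xi$ also vanish for large periods, so $\xi=0$.

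For $j=0$, the class $[o]$ is killed if and only if for every large $b'$ there is $\xi\in H^0_c(\bS_\kappa\leq b')$ with $\xi(o)=1$. Such a $\xi$ bounds the period on the component of $o$ in $\{\bS_\kappa<b'\}$. Conversely, if the component of $o$ in $\{\bS_\kappa<b'+1\}$ has bounded period, its characteristic function provides such a $\xi$.

\smallskip

(c) Assume that the period is bounded on each sublevel. For large $N$, the set $X_N^b$ is then the disjoint union of the open sets $\{\bS_\kappa<b+1/N\}$ and $\{T>N\}$. Hence
\[
H_c^*(\bS_\kappa\leq b)=\varinjlim_NH^*(\{\bS_\kappa<b+1/N\}),
\]
and $r$ is an isomorphism. Conversely, assume that $1\in H^0(\Lambda^\alpha M)$ is in the image of $r$. Then for each $b$ there is a function which equals $1$ on $\{\bS_\kappa<b\}$ and $0$ on some set $\{T>N\}$. So these two sets are disjoint.

The claim for $\kappa>c_u$ follows from Lemma \ref{below} and (b). The claim for $\kappa=c_u$ follows from the definition of the Peierls barrier, because every loop can be conjugated to one based at $x_0$ by a path of uniformly bounded action.

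\smallskip

(d) By Lemmas \ref{supp}, \ref{below} and \ref{torsion}, the maps $H_c^*(\bS_{c_u}\leq b+D)\to H_c^*(\bS_{c_u}\leq b)$ vanish. So $\sH^*(\alpha)=0$, and $\Phi$ is surjective by (b). Condition (E) rules out the exceptional case for $j=0$, so $\Phi$ is injective. The last sentence of (d) is contained in Lemma \ref{crit}. \qed

\section{Three critical levels and the proof of Theorem \ref{main3}}

\paragraph{A family of Lagrangians.} Let $M$ be the product of the Heisenberg nilmanifold and a circle. It is the quotient of $\R^4$ by the maps
\[
(x,y,z,\phi)\mapsto(x+m_1,\ y+m_2,\ z+m_1y+m_3,\ \phi+m_4),\qquad m_i\in\Z.
\]
Write $\zeta=(x,\phi)\in\T^2$. Given a smooth function $V\geq0$ and a smooth vector field $Y$ on $\T^2$, set
\[
L:=\tfrac12|\zeta'-Y(\zeta)|^2+V(\zeta)+\tfrac12y'^2+\tfrac12(z'-xy'-1)^2.
\]
For $V=0$ and $Y=0$ this is, up to the circle factor and an additive constant, the Heisenberg magnetic system of \cite{cfp10}.

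In this section, action means $\bS_0$. Since $L\geq0$, we have $c_u\leq0$. Equality holds as soon as there are contractible loops with period $T\to\infty$ and action $o(T)$. The value $0$ is regular for $H$, because $\min_pH(q,p)=-L(q,0)<0$ for every $q$.

We lift contractible loops to $\R^4$. For such a loop, $\bar x$ is the mean value of $x$, and $\osc x:=\max x-\min x$.

\begin{lem}\label{heis}
\begin{enumerate}
\item A contractible loop with period $T$ and action at most $b>0$ satisfies
\[
\osc x\geq\sqrt{T/(2b)}-1.
\]
\item Every contractible $T$-periodic loop $\zeta$ in $\T^2$ with $x$ non-constant is the projection of a contractible loop in $M$ with action
\[
\int_0^T\Bigl(\tfrac12|\zeta'-Y|^2+V\Bigr)dt+\frac{T^2}{2\int_0^T(x-\bar x)^2\,dt}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The functions $y$ and $z$ are periodic, so
\[
T=-\int_0^T(x-\bar x)\,y'\,dt-\int_0^T(z'-xy'-1)\,dt\leq(\osc x+1)\sqrt{2bT}.
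\]
This gives (a). For (b), take $y'=-T(x-\bar x)\big/\int_0^T(x-\bar x)^2dt$ and $z'=xy'+1$. Both have mean zero.
\end{proof}

\paragraph{Proof of Theorem \ref{main3} (a).} Take $V=0$ and $Y=0$. For $R\geq1$, put $T=\pi R^2$ and
\[
x=R\sin\frac{2\pi t}{T},\qquad y=R\Bigl(\cos\frac{2\pi t}{T}-1\Bigr),\qquad z=\int_0^t(xy'+1)\,ds,\qquad\phi=0.
\]
These curves are closed and based at the origin, and their action is $2\pi$. So $c_u=0$ and (E) holds. \qed

\paragraph{Proof of Theorem \ref{main3} (b).} Take $V=\sin^2\pi x$ and $Y=0$. For an integer $R$, let $\zeta$ rest at $x=0$ for time $R^3$, move at unit speed to $x=R$, rest there for time $R^3$, and return. Lemma \ref{heis} (b) gives a contractible loop with period at least $2R^3$ and action $O(R)$. Hence $c_u=0$.

On the other hand, $|\sin\pi x|\,|x'|\leq L$. So $\osc x$ is bounded on each sublevel of the action. By Lemma \ref{heis} (a) the period is bounded as well, and the Peierls barrier is infinite. \qed

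\medskip

Here $M$ is aspherical and $\chi(M)=0$. By Theorem \ref{main2}, $HRF_j^0(\Sigma_{c_u})$ is isomorphic to $H_j(M)$ in the first example, and to $H_j(M)\oplus H^{1-j}(M)$ in the second.

\paragraph{Gaps in the set of periods.} Let $A:=\T\times\,]0,1/2[\,\subset\T^2$. We call an embedded closed curve in $A$ {\em essential} if it is not contractible. Let $\mathscr{D}$ be the set of pairs $(V,Y)$ with $0\leq V<1$ and $|Y|<1$ which vanish on a neighborhood of some essential curve. The closure $\mathscr{X}$ of $\mathscr{D}$ in the $C^\infty$ topology is a Baire space.

Let $e(T)$ be the infimum of the action over the contractible loops of period $T$. Let $e_A(T)$ be the infimum over those for which $\zeta$ stays in $A$. For fixed $T$, both depend continuously on $(V,Y)$. Indeed, a $C^0$-small change of $(V,Y)$ changes $L$ by at most a small multiple of $1+L$.

\begin{lem}\label{gaps}
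For a residual set of pairs in $\mathscr{X}$,
\[
\liminf_{T\to\infty}e_A(T)\leq7,\qquad\limsup_{T\to\infty}e(T)=+\infty.
\]
\end{lem}

\begin{proof}
Fix a positive integer $N$. The conditions ``$e_A(T)<7$ for some $T>N$'' and ``$e(T)>N$ for some $T>N$'' are open, so it is enough to show that each is dense. Let $(V,Y)\in\mathscr{D}$ vanish on an open annulus $U\subset A$ around an essential curve.

For the first condition, take three disjoint parallel annuli in $U$. Add to $Y$ a $C^\infty$-small vector field, supported in the first two, which has their cores as closed orbits with opposite orientations. The third annulus shows that the new pair is in $\mathscr{D}$.

Let $\zeta$ follow the first orbit $m$ times, cross to the second along a segment of length at most $1$ in unit time, follow the second orbit $m$ times, and cross back along the same segment. This loop is contractible in $A$. In Lemma \ref{heis} (b), only the two crossings contribute to the first term, each by at most $3$. As $m\to\infty$, the integral of $(x-\bar x)^2$ is at least a positive multiple of $T^3$, so the second term tends to zero. Hence $e_A(T)<7$ for large $m$.

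For the second condition, put $b:=N+1$ and choose an essential curve in $U$ of length larger than $4b$. On a tubular neighborhood of it, consider the pull-back of its arc length form divided by its length. With the right orientation, this form is cohomologous to $dx$ there. So we get a closed one-form $\eta=dx+dg$ on $\T^2$ with $|\eta|\leq1/(4b)$ on an open neighborhood $U'\subset U$ of the curve.

Add to $V$ a $C^\infty$-small non-negative function whose zero set is a thin closed annulus in $U'$ around the curve. The new pair is in $\mathscr{D}$. Outside $U'$ the potential now has a positive lower bound, so $|\eta(\zeta')|\leq CL$ there. Inside $U'$ we have $Y=0$. Hence a contractible loop with period $T$ and action at most $b$ satisfies
\[
\osc x\leq2\max|g|+\int_0^T|\eta(\zeta')|\,dt\leq2\max|g|+Cb+\frac{\sqrt{2bT}}{4b}=2\max|g|+Cb+\frac12\sqrt{\frac{T}{2b}}.
\]
For large $T$ this contradicts Lemma \ref{heis} (a). So $e(T)\geq b>N$ for all large $T$.
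\end{proof}

\paragraph{Proof of Theorem \ref{main3} (c).} Fix $L$ as in Lemma \ref{gaps}. Let $f:M'\to M$ be the complex blow-up, in a local chart, of a point with $\phi=3/4$. Then $\chi(M')=1$, and $f$ induces an isomorphism of fundamental groups. Choose a smooth function $\omega\geq0$ on $M'$ which is positive on the exceptional sphere and vanishes over $\{\zeta\in A\}$. Set
\[
L'(q,v):=L\bigl(f(q),df(q)v\bigr)+\omega(q)|v|^2.
\]
This is a Tonelli Lagrangian of quadratic growth. As before, $L'\geq0$ and $L'(q,0)>0$, so $0$ is a regular energy value. The infimum $e'(T)$ of its action over the contractible loops of period $T$ satisfies
\[
e(T)\leq e'(T)\leq e_A(T).
\]

By the upper bound, $c_u(L')=0$ and the Peierls barrier is finite. By the lower bound, each sublevel of the action in $\sM^0$ omits some arbitrarily large values of the period. Hence the period is bounded on each of its connected components. Since $\chi(M')$ is odd, Theorem \ref{main2} (b) shows that $\Phi$ vanishes on $H_0(\Lambda^0M')$. \qed

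\begin{thebibliography}{CIPP00}

\bibitem[APS08]{aps08}
A.~Abbondandolo, A.~Portaluri, and M.~Schwarz, \emph{The homology of path spaces and Floer homology with conormal boundary conditions}, J. Fixed Point Theory Appl. \textbf{4} (2008), 263--293.

\bibitem[AS06]{as06}
A.~Abbondandolo and M.~Schwarz, \emph{On the Floer homology of cotangent bundles}, Comm. Pure Appl. Math. \textbf{59} (2006), 254--316.

\bibitem[AS09]{as09}
A.~Abbondandolo and M.~Schwarz, \emph{Estimates and computations in Rabinowitz-Floer homology}, J. Topol. Anal. \textbf{1} (2009), 307--405.

\bibitem[AS15]{as15}
A.~Abbondandolo and M.~Schwarz, \emph{The role of the Legendre transform in the study of the Floer complex of cotangent bundles}, Comm. Pure Appl. Math. \textbf{68} (2015), 1885--1945.

\bibitem[BF11]{bf11}
Y.~Bae and U.~Frauenfelder, \emph{Continuation homomorphism in Rabinowitz Floer homology for symplectic deformations}, Math. Proc. Cambridge Philos. Soc. \textbf{151} (2011), 471--502.

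\bibitem[Ban80]{ban80}
V.~Bangert, \emph{Closed geodesics on complete surfaces}, Math. Ann. \textbf{251} (1980), 83--96.

\bibitem[CF09]{cf09}
K.~Cieliebak and U.~Frauenfelder, \emph{A Floer homology for exact contact embeddings}, Pacific J. Math. \textbf{239} (2009), 251--316.

\bibitem[CFO10]{cfo10}
K.~Cieliebak, U.~Frauenfelder, and A.~Oancea, \emph{Rabinowitz Floer homology and symplectic homology}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010), 957--1015.

\bibitem[CFP10]{cfp10}
K.~Cieliebak, U.~Frauenfelder, and G.~P. Paternain, \emph{Symplectic topology of Ma\~n\'e's critical values}, Geom. Topol. \textbf{14} (2010), 1765--1870.

\bibitem[Con06]{con06}
G.~Contreras, \emph{The Palais-Smale condition on contact type energy levels for convex Lagrangian systems}, Calc. Var. Partial Differential Equations \textbf{27} (2006), 321--395.

\bibitem[CIPP98]{cipp98}
G.~Contreras, R.~Iturriaga, G.~P. Paternain, and M.~Paternain, \emph{Lagrangian graphs, minimizing measures and Ma\~n\'e's critical values}, Geom. Funct. Anal. \textbf{8} (1998), 788--809.

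\bibitem[CIPP00]{cipp00}
G.~Contreras, R.~Iturriaga, G.~P. Paternain, and M.~Paternain, \emph{The Palais-Smale condition and Ma\~n\'e's critical values}, Ann. Henri Poincar\'e \textbf{1} (2000), 655--684.

\bibitem[Fat97]{fat97}
A.~Fathi, \emph{Th\'eor\`eme KAM faible et th\'eorie de Mather sur les syst\`emes lagrangiens}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{324} (1997), 1043--1046.

\bibitem[FH94]{fh94}
A.~Floer and H.~Hofer, \emph{Symplectic homology. I. Open sets in $\mathbb{C}^n$}, Math. Z. \textbf{215} (1994), 37--88.

\bibitem[GX20]{gx20}
W.~Gong and J.~Xue, \emph{Floer homology in the cotangent bundle of a closed Finsler manifold and noncontractible periodic orbits}, Nonlinearity \textbf{33} (2020), {\tt arXiv:1902.00912}.

\bibitem[Iri22]{iri22}
K.~Irie, \emph{Symplectic homology of fiberwise convex sets and homology of loop spaces}, J. Symplectic Geom. \textbf{20} (2022), {\tt arXiv:1907.09749}.

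\bibitem[Mer11]{mer11}
W.~J. Merry, \emph{On the Rabinowitz Floer homology of twisted cotangent bundles}, Calc. Var. Partial Differential Equations \textbf{42} (2011), 355--404.

\bibitem[PS14]{ps14}
G.~P. Paternain and A.~Sorrentino, \emph{Symplectic and contact properties of the Ma\~n\'e critical value of the universal cover}, NoDEA \textbf{21} (2014), {\tt arXiv:1309.1001}.

\bibitem[Var21]{var21}
U.~Varolgunes, \emph{Mayer-Vietoris property for relative symplectic cohomology}, Geom. Topol. \textbf{25} (2021), 547--642.

\bibitem[Ven18]{ven18}
S.~Venkatesh, \emph{Rabinowitz Floer homology and mirror symmetry}, J. Topol. \textbf{11} (2018), 144--179.

\bibitem[Web06]{web06}
J.~Weber, \emph{Noncontractible periodic orbits in cotangent bundles and Floer homology}, Duke Math. J. \textbf{133} (2006), 527--568.

\end{thebibliography}

\end{document}
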